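# Processes and Unfoldings for Rewriting with Fusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a concurrent computation be represented by a single static structure when its steps may merge parts of the state? For linear double-pushout rewriting the answer is classical: two derivations differ only in the order of independent steps exactly when their colimits, called processes, are isomorphic. For left-linear rules, which can merge, this characterisation breaks down. We prove that it nevertheless holds for all the well-switching systems of Baldan, Castelnovo, Corradini and Gadducci, over any $\mathcal M$-adhesive category with pushouts along the rules. For a subclass that includes the root-preserving graph rewriting systems we also construct an unfolding, in which a computation with consuming rules is determined by its set of events. For general left-linear systems, no efficiently checkable notion of process exists unless NP = PSPACE. Indeed, switch equivalence is PSPACE-complete for a single graph rule with four nodes and two edges, and equivalent derivations can be exponentially many switches apart.

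## 1 Introduction

Concurrency theory describes a computation in two ways: as a class of sequences related by exchanges of independent steps, or as a *process*, a static record of the events that happened and the resources they used. The agreement of the two descriptions is what lets one reason about a computation without enumerating its interleavings. Gluing all processes together gives the *unfolding* of the system [12].

In the double-pushout (DPO) approach to rewriting [7], the first description is called switch equivalence, and the process of a derivation is its colimit. For linear rules, their agreement was established for graphs in [6] and for adhesive categories [11] and their variants in [3, 9, 10]. Unfoldings at this level of generality are studied in [4]. This theory views all the states of a derivation as subobjects of its colimit.

Name passing, string diagrams and e-graphs [14] call for *left-linear* rules, which can also fuse items. Their Church-Rosser property is studied in [5]. An event structure semantics for the case of graphs, which also makes use of colimits of derivations, is given in [2]. The closest work to ours is that of Baldan, Castelnovo, Corradini and Gadducci [1]. They single out the *well-switching* systems, where independent steps can be exchanged in exactly one way. They identify the failure of the process characterisation as the main obstacle to a theory of concurrency with fusions, and work around it by a direct analysis of sequences of switches.

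To see the difficulty, take a graph with two nodes and three parallel edges between them. The rule *contract* deletes an edge and merges its ends, and the rule *drop* deletes a loop. Contract the first two edges and then drop the third. The last step needs one of the first two, but neither in particular. The colimit is one node with three loops, and the initial graph does not embed in it.

We determine how much such a colimit remembers.

1. **Processes** (Theorem 3.6). In a well-switching system, two derivations are switch equivalent if and only if their processes are isomorphic. Each isomorphism is realised with one switch per inversion of the steps. Among strong enforcing systems, this property characterises the well-switching ones.
2. **Unfoldings** (Theorem 3.10). If fusions never identify distinct matches, a single object carries all derivations from a given state. For consuming rules, two derivations are switch equivalent if and only if they have the same set of events in it.
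3. **The general case** (Theorem 4.1). Without well-switching, switch equivalence is PSPACE-complete, already for one small graph rule. Thus no refinement of the colimit can repair the theory efficiently, unless NP = PSPACE.

The first result removes the obstacle met in [1] throughout the class studied there, provided pushouts along the rules exist. The example of failure given in [1] lies outside that class. Our proof rests on two observations. Although the states are not subobjects of the colimit, their *futures* are. Moreover, uniqueness of switches, applied to an auxiliary derivation built from colimits, shows that a match can be recovered from its image in the process.

The third result starts from a reconfiguration problem of Wrochna [15]. The use of PSPACE-hardness to exclude canonical representations follows Heijltjes and Houston's work on proof nets [8].

*Synopsis.* §2 fixes the setting. §3 develops processes and unfoldings, §4 treats general left-linear systems, and §5 concludes. All proofs are in Appendix A.

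## 2 $\mathcal M$-adhesive categories and switch equivalence

We follow the terminology of [1], writing $gf$ for $g\circ f$.

### 2.1 Rewriting systems and derivations

Let $\mathcal M$ be a class of monos of a category $\mathbf X$ that contains the isomorphisms, is closed under composition, and is stable under pullbacks and pushouts. Its arrows are written $\rightarrowtail$. The category is *$\mathcal M$-adhesive* if pullbacks and pushouts along $\mathcal M$ exist and the following Van Kampen condition holds. Take a commutative cube whose bottom is a pushout along $\mathcal M$, whose vertical arrows are in $\mathcal M$, and whose two back faces are pullbacks. Then the top is a pushout if and only if the two front faces are pullbacks.

We use two standard consequences [1, Appendix A]: pushouts along $\mathcal M$ are pullbacks, and pushout complements along $\mathcal M$ are unique up to isomorphism.

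A *left-linear rule* is a span $\rho=(l\colon K\rightarrowtail L,\ r\colon K\to R)$. It is *linear* if $r\in\mathcal M$, and *consuming* if $l$ is not invertible. A *system* is a set of left-linear rules. A *derivation* $\mathcal D$ of length $n$ consists of steps

$$
\begin{array}{ccccc}
L_i&\xleftarrow{\ l_i\ }&K_i&\xrightarrow{\ r_i\ }&R_i\\
{\scriptstyle m_i}\downarrow\ \ &&{\scriptstyle k_i}\downarrow\ \ &&\ \ \downarrow{\scriptstyle h_i}\\
G_i&\xleftarrow{\ f_i\ }&D_i&\xrightarrow{\ g_i\ }&G_{i+1}
\end{array}
\qquad(0\le i<n)
$$

where $\rho_i=(l_i,r_i)$ is a rule and both squares are pushouts. The *matches* $m_i$ are arbitrary arrows, and the $h_i$ are called *co-matches*.

An *abstraction equivalence* between derivations with the same sequence of rules is an isomorphism of these diagrams that is the identity on the rules.

**Standing assumption.** Pushouts along the right leg $r$ of each rule exist. This holds for all linear systems and whenever $\mathbf X$ has pushouts.

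### 2.2 Independence and switches

An *independence pair* for a derivation of length two consists of arrows $i_0\colon R_0\to D_1$ and $i_1\colon L_1\to D_0$ with $f_1i_0=h_0$ and $g_0i_1=m_1$.

Let $p_0\colon P\to D_0$ and $p_1\colon P\to D_1$ be the pullback of $g_0$ and $f_1$. We call the span $(f_0p_0,\,g_1p_1)$ between $G_0$ and $G_2$ the *track* of the derivation.

**Definition 2.1 (Switch).** A *switch* of $\mathcal D$ along $(i_0,i_1)$ is a derivation $\mathcal D'$ from $G_0$ to $G_2$ that applies $\rho_1$ and then $\rho_0$, and has an independence pair $(i_0',i_1')$ such that

$$m_0'=f_0i_1,\qquad h_1'=g_1i_0,\qquad m_0=f_0'i_1',\qquad h_1=g_1'i_0'.$$

We also require the two tracks to be isomorphic as spans between $G_0$ and $G_2$.

The definition is symmetric in $\mathcal D$ and $\mathcal D'$.

An independence pair induces arrows $u_0=\langle k_0,i_0r_0\rangle\colon K_0\to P$ and $u_1=\langle i_1l_1,k_1\rangle\colon K_1\to P$. It is *strong* if the squares $p_1u_0=i_0r_0$ and $p_0u_1=i_1l_1$ are pushouts.

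By the Local Church-Rosser Theorem of [1], every strong pair has a switch. There $D_0'$ is the pushout of $l_0$ and $u_0$, $D_1'$ is the pushout of $r_1$ and $u_1$, and $G_1'$ is the pushout of $D_0'\leftarrowtail P\to D_1'$. The last square is also a pullback, so the track is preserved.

**Remark 2.2.** The condition on tracks is satisfied by the construction in [1], but is not listed among its axioms for a switch. Without it, one could compose $g_1'$ with any automorphism of $G_2$ that fixes $h_1$ and $h_1'$. Even in a linear system, this would change the items on which later steps act.

**Definition 2.3 ([1]).** A system is *strong enforcing* if all its independence pairs are strong. It is *well-switching* if, in addition, every derivation of length two has at most one independence pair.

As shown in [1], linear systems are well-switching, and all systems on presheaf categories are strong enforcing. A system on directed multigraphs is *root-preserving* if its left-hand sides have no isolated nodes and its rules merge no edges. Such systems are well-switching.

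We write $\mathcal D\equiv_{\sigma,\phi}\mathcal D'$ if $\mathcal D'$ is obtained from $\mathcal D$ by

- a sequence of switches of adjacent steps, which altogether moves step $i$ to position $\sigma(i)$, followed by
- an abstraction equivalence with first component $\phi\colon G_0\to G_0'$.

Two derivations are *switch equivalent* if this holds for some $\sigma$ and $\phi$. Switches can be transported along abstraction equivalences, so nothing is gained by interleaving the two.

## 3 Processes and unfoldings

### 3.1 The process of a derivation

Write $T$ for the colimit of $G_0\leftarrowtail D_0\to G_1\leftarrowtail\cdots\to G_n$, with injections $\iota_i\colon G_i\to T$. Put

$$\bar m_i=\iota_im_i\colon L_i\to T,\qquad \bar h_i=\iota_{i+1}h_i\colon R_i\to T.$$

The *process* of $\mathcal D$ consists of the arrow $\iota_0\colon G_0\to T$ and the unordered family of triples $(\rho_i,\bar m_i,\bar h_i)$.

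The arrows $\iota_i$ need not be mono. We work instead with the *futures* $T_i$, where $T_i$ is the colimit of the part of $\mathcal D$ that starts at $G_i$.

**Lemma 3.1 (Futures).** These colimits exist and form a chain $T_n\rightarrowtail\cdots\rightarrowtail T_0=T$. Moreover, for $i<n$:

1. the pullback of $T_{i+1}\rightarrowtail T$ along $\iota_i$ is $f_i$, and its pullback along $\bar m_i$ is $l_i$;
2. if the pullback of $C\rightarrowtail T$ along $\bar m_i$ is $l_i$, then $C\cap T_i\le T_{i+1}$.

**Definition 3.2 (Isomorphism of processes).** Let $\mathcal D$ and $\mathcal D'$ have length $n$. A permutation $\sigma$ of $\{0,\dots,n-1\}$ and an isomorphism $\phi\colon G_0\to G_0'$ are *consistent* if there is an isomorphism $\xi\colon T\to T'$ such that $\xi\iota_0=\iota_0'\phi$ and, for all $i$,

$$\rho_i=\rho'_{\sigma(i)},\qquad \xi\bar m_i=\bar m'_{\sigma(i)},\qquad \xi\bar h_i=\bar h'_{\sigma(i)}.$$

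The two processes are *isomorphic* if a consistent pair exists.

**Lemma 3.3 (Invariance).** In a strong enforcing system, if $\mathcal D\equiv_{\sigma,\phi}\mathcal D'$ then $(\sigma,\phi)$ is consistent.

### 3.2 Processes characterise switch equivalence

Well-switching constrains only pairs of consecutive independent steps. The next lemma shows that it controls all the fusions in a derivation, including those made by the first step and by steps that depend on it.

**Lemma 3.4 (Recovery of matches).** Let $\mathcal D$ be a non-empty derivation in a well-switching system. If $m\colon L_0\to G_0$ satisfies $\iota_0m=\bar m_0$, then $m=m_0$.

We can now read from the process which steps may be performed first.

**Proposition 3.5 (Initial steps).** For step $k$ of a derivation in a well-switching system, the following are equivalent.

1. It can be brought to the front by $k$ switches.
2. The arrow $\bar m_k$ factors through $\iota_0$, and $\bar h_0,\dots,\bar h_{k-1}$ factor through some $C\rightarrowtail T$ whose pullback along $\bar m_k$ is $l_k$.

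The first half of (2) says that the step needs no earlier creation or fusion. The second says that it deletes nothing that an earlier step preserves or creates. In the example of the introduction, both contractions satisfy (2). The last step does not, since its loop does not lift to the initial graph.

**Theorem 3.6 (Process theorem).** For a strong enforcing system, the following are equivalent.

1. The system is well-switching.
2. Whenever $(\sigma,\phi)$ is consistent for $\mathcal D$ and $\mathcal D'$, we have $\mathcal D\equiv_{\sigma,\phi}\mathcal D'$ by a sequence with exactly as many switches as $\sigma$ has inversions.

In particular, two derivations of a well-switching system are switch equivalent if and only if their processes are isomorphic.

Under our standing assumption, the first two items below recover the results of [1] on useless switches and on the consistency of switchings.

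**Corollary 3.7.** In a well-switching system:

1. switch equivalent derivations are related by a sequence that exchanges no pair of steps twice, hence by at most $\binom n2$ switches;
2. two switching sequences from the same derivation with the same permutation have abstraction equivalent results;
3. for finitely many rules on finite graphs, switch equivalence reduces in polynomial time to graph isomorphism, and so belongs to NP.

### 3.3 Unfoldings

An unfolding must accommodate the fusions of conflicting computations in one object. This requires a stronger hypothesis.

**Definition 3.8 (Separated system).** An arrow $g$ is *separating* if $gm=gm'$ implies $m=m'$ whenever the domain of $m$ and $m'$ is the left-hand side of a rule. A strong enforcing system is *separated* if every pushout of the right leg of a rule is separating.

Separated systems are well-switching, because $f_1$ is mono and $g_0$ is separating. Linear systems are separated. So are root-preserving graph systems, where matches are determined by edges and edges are never merged.

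In this subsection we assume that the system is separated, that $\mathbf X$ is locally small with filtered colimits, and that left-hand sides are finitely presentable. For graphs, the last condition means that they are finite.

A *redex* in an object $Z$ is a pair $(\rho,m\colon L\to Z)$, with no gluing condition imposed. A *choice* on $Z$ is a partial function $c$ sending redexes to arrows $c(\rho,m)\colon R\to Z$ such that $c(\rho,m)\,r=m\,l$. A morphism $(Z,c)\to(Z',c')$ is an arrow $u$ with $c'(\rho,um)=u\,c(\rho,m)$ whenever $c(\rho,m)$ is defined.

**Lemma 3.9 (Saturation).** Every $(Z,c)$ has a universal morphism to an object with a total choice, and this morphism is separating.

The construction is a form of the small object argument, close to that of [13]. It applies each rule once at each match and never deletes, much as equality saturation does.

The *unfolding* of an object $G$ is the universal morphism $\eta\colon(G,\varnothing)\to(U,c)$. Every derivation $\mathcal D$ from $G$ has a unique cocone $x_i\colon G_i\to U$ with

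$$x_0=\eta,\qquad x_{i+1}g_i=x_if_i,\qquad x_{i+1}h_i=c(\rho_i,x_im_i).\tag{$*$}$$

We call $(\rho_i,x_im_i)$ the *event* of step $i$. Thus the redexes of $U$, seen as rules typed over $U$, form a system whose derivations from $\eta$ correspond bijectively to the derivations from $G$.

**Theorem 3.10 (Unfolding theorem).** Let $\mathcal D$ and $\mathcal D'$ be derivations from $G$, neither of which repeats an event. Then $\mathcal D\equiv_{\sigma,\mathrm{id}}\mathcal D'$ for some $\sigma$ if and only if they have the same set of events. If all rules are consuming, no derivation repeats an event.

**Example 3.11.** Well-switching alone does not suffice. Take three graph rules: *contract*, a rule that deletes an edge, and a rule that deletes an isolated node. Two distinct independence pairs could arise only when a contraction is followed by a node deletion. Independence then forces the deleted node to differ from the merged one, so it has a unique preimage. Hence the system is well-switching.

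Start from $a\to b$. Since the edge can be contracted, any typing that accommodates all derivations gives $a$ and $b$ the same type. After deleting the edge, deleting $a$ and deleting $b$ are then applications of the same typed rule. Yet these two derivations have non-isomorphic processes.

## 4 Beyond well-switching systems

One might hope to treat all left-linear systems by enriching the colimit with more information. The next theorem shows the limits of any such attempt.

Let $\rho$ be the following rule on directed multigraphs. Its left-hand side has nodes $p,z,u,v$, a loop at $p$, and an edge $u\to v$. Its interface consists of the four nodes. Its right-hand side is obtained from the interface by merging $p$ with $z$ and $u$ with $v$. Without the isolated node $z$, the rule would be root-preserving.

**Theorem 4.1.** For derivations of finite graphs that use only $\rho$:

1. switch equivalence is PSPACE-complete;
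2. for infinitely many $n$, there are switch equivalent derivations of length $n$, on graphs of size $O(n)$, that need $2^{\Omega(n)}$ switches to be transformed into each other.

Consequently, unless NP = PSPACE, no polynomial-time construction can assign finite structures to derivations so that switch equivalence becomes isomorphism.

### 4.1 Puzzles and schedules

A *puzzle of width $b\ge1$* has bits $1,\dots,N$, with $N\ge2$. For each bit $j$ it has a set $F_j\subseteq\{0,1\}^{I(j)}$, where $I(j)$ is the set of bits $k$ with $0<|k-j|\le b$.

For a state $x\in\{0,1\}^N$, let $x^j$ be $x$ with bit $j$ flipped. The flip is *legal* if $x|_{I(j)}\in F_j$. Two states are *connected* if a sequence of legal flips leads from one to the other.

**Lemma 4.2.**

1. For some fixed $b$, connectivity in puzzles of width $b$ is PSPACE-hard.
2. For every $n\ge1$, some puzzle of width $3$ with $2n$ bits has two connected states at distance at least $2^n-1$.

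We encode a puzzle by a set of events. A *gate of $j$* is a pair $g=(j,\tau)$, where either $\tau\in F_j$ or $\tau$ is any element of $\{0,1\}^{I(j)\cup\{j\}}$. Gates of the first kind implement flips. Those of the second kind ensure that all events can eventually happen.

Given a state $x$ and a set $X$ of events, the events and their enabling conditions are as follows.

- For each bit $j$ there is a *write* $w_j$, which is always enabled.
- For each gate $g=(j,\tau)$ and each $k\in\operatorname{dom}\tau$ there is a *test* $t_{g,k}$. It is enabled by $X$ if $w_k\in X$ and either $x_k=\tau(k)$ or $X$ contains an opening of $k$.
- For each gate $g$ of $j$ there is an *opening* $o_g$ of $j$. It is enabled by $X$ if $X$ contains all the tests of $g$.

An *$x$-schedule* is an ordering of all the events in which each is enabled by its predecessors. A bit $j$ is *loose* in a schedule if some opening of $j$ precedes $w_j$.

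**Lemma 4.3.** For every state $x$:

1. there is an $x$-schedule $\pi_x$ with no loose bit;
2. bit $j$ is loose in some $x$-schedule if and only if flipping $j$ is legal at $x$;
3. any two $x$-schedules are connected by adjacent transpositions through $x$-schedules.

### 4.2 From schedules to derivations

We build a graph $G$ with the following nodes:

- $y_j$, $0_j$ and $1_j$, for each bit $j$;
- $a_{g,0},\dots,a_{g,q}$, for each gate $g=(j,\tau)$ with $\operatorname{dom}\tau=\{k_1<\dots<k_q\}$;
- $d_e$, for each test or opening $e$.

Each event has two edges of its own, its *guard* and its *effect*. It also has a *target* node. Only the targets of writes depend on $x$, and $G$ does not.

| event $e$ | guard | effect | target |
|---|---|---|---|
| $w_j$ | $y_j\to y_j$ | $y_j\to y_j$ | $0_j$ if $x_j=0$, else $1_j$ |
| $t_{g,k}$ with $k=k_i$ | $y_k\to 0_k$ if $\tau(k)=0$, else $y_k\to1_k$ | $a_{g,i-1}\to a_{g,i}$ | $d_e$ |
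| $o_g$ with $g$ a gate of $j$ | $a_{g,0}\to a_{g,q}$ | $0_j\to1_j$ | $d_e$ |

Finally, list these nodes as $v_1,\dots,v_M$. Add a path $s_1\to\cdots\to s_{2M}$ of new nodes, together with edges $s_{2i-1}\to v_i$ and $s_{2i}\to v_i$. Then $s_1$ is the only node of in-degree zero, and $s_{i+1}$ is the only successor of $s_i$ of in-degree one. Hence *every automorphism of $G$ fixes all nodes*.

To *execute* an event is to apply $\rho$ with the loop matched to its guard, the edge to its effect, and $z$ to the current class of its target. For an ordering $\pi$ of the events, let $\mathcal D(x,\pi)$ be the derivation from $G$ that executes them in this order, if it exists.

**Proposition 4.4.** The derivation $\mathcal D(x,\pi)$ exists if and only if $\pi$ is an $x$-schedule, and all these derivations end in the same graph. Two states $x$ and $x'$ are connected if and only if $\mathcal D(x,\pi_x)$ and $\mathcal D(x',\pi_{x'})$ are switch equivalent. In that case, the number of switches needed is at least the distance from $x$ to $x'$.

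The idea is that a write delayed past an opening forgets its value, and may take the other value when it is moved back. All the derivations $\mathcal D(x,\pi)$ have isomorphic processes, since $0_j$ and $1_j$ coincide in the colimit.

**Remark 4.5.** Theorem 4.1 does not depend on the track condition if we allow a slightly larger rule. Subdivide both edges of $\rho$ and every guard and effect, and include the midpoints among the $v_i$. The proof is unchanged, and now no graph in the derivations has a non-trivial automorphism. Switches along a given pair are unique up to abstraction equivalence [1], so the track condition holds automatically.

## 5 Conclusions and further work

Fusions are compatible with the classical process semantics. Well-switching, introduced in [1] as a local condition on pairs of steps, is exactly what a strong enforcing system needs for the process theorem to hold in its sharp form. Separated systems also have unfoldings. In contrast, one isolated node in a left-hand side can take switch equivalence from NP to PSPACE-complete.

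Two questions remain open. Our lower bound uses non-injective matches, and we do not know the complexity of switch equivalence when all matches must be injective. It would also be useful to extract finite complete prefixes from the unfolding of §3.3, as a basis for verifying systems with fusions.

## A Omitted proofs

### A.1 Proofs for Section 3.1

**Proof of Lemma 3.1.** Put $T_n=G_n$. For $i<n$, the colimit $T_i$ is the pushout of $f_i$ along $D_i\to G_{i+1}\to T_{i+1}$. Since $f_i\in\mathcal M$, this pushout exists and $T_{i+1}\to T_i$ is in $\mathcal M$. Pasting it with the left square of step $i$ gives a pushout

$$
\begin{array}{ccc}
K_i&\overset{l_i}{\rightarrowtail}&L_i\\
\downarrow&&\downarrow\\
T_{i+1}&\rightarrowtail&T_i.
\end{array}\tag{$\dagger$}
$$

Both pushouts are pullbacks. As $T_i\to T$ is mono, (1) follows.

For (2), let $N=C\cap T_i$. Pull $(\dagger)$ back along $N\rightarrowtail T_i$. By the Van Kampen condition, the resulting square is a pushout. By hypothesis, $L_i$ pulls back to $K_i$, so the upper arrow of that square is invertible. Its lower arrow $N\cap T_{i+1}\to N$ is therefore invertible too. ∎

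**Proof of Lemma 3.3.** The claim is clear for abstraction equivalences, and consistent pairs compose. So consider one switch, with the notation of Definition 2.1. By the track condition, there is a pullback $(q_0,q_1)$ of $(g_0',f_1')$ with vertex $P$ such that $f_0'q_0=f_0p_0$ and $g_1'q_1=g_1p_1$.

Let $(x_0,x_1,x_2)$ be a cocone on the two original steps. Then

$$x_0m_0'=x_0f_0i_1=x_1g_0i_1=x_1m_1,$$

and hence $x_0f_0'k_0'=x_0m_0'l_1=x_1m_1l_1=x_2h_1r_1$. The pushout defining $G_1'$ gives a unique $x_1'$ with

$$x_1'g_0'=x_0f_0',\qquad x_1'h_0'=x_2h_1.\tag{$\ddagger$}$$

We claim that $x_1'f_1'=x_2g_1'$. The pair $(i_0',i_1')$ is strong, so $i_0'$ and $q_1$ are jointly epic. The claim then follows from

$$x_1'f_1'i_0'=x_1'h_0'=x_2h_1=x_2g_1'i_0',$$

$$x_1'f_1'q_1=x_1'g_0'q_0=x_0f_0p_0=x_1g_0p_0=x_1f_1p_1=x_2g_1p_1=x_2g_1'q_1.$$

Thus $(x_0,x_1',x_2)$ is a cocone on the switch. It is the only one with these outer components, since any such cocone satisfies $(\ddagger)$.

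By symmetry, we have a natural bijection between cocones that keeps $x_0$ and $x_2$. It extends to any derivation containing the two steps. So the two derivations have the same colimit, with the same injections except at the middle object. The equations $x_0m_0'=x_1m_1$ and $x_1'h_0'=x_2h_1$ show that the match and co-match of $\rho_1$ keep their images. The case of $\rho_0$ is symmetric. ∎

### A.2 Proofs for Section 3.2

**Proof of Lemma 3.4.** Let $A_j$ be the colimit of the first $j$ steps, with injection $\alpha_j\colon G_0\to A_j$. Thus $\alpha_0$ is the identity and $\alpha_n=\iota_0$. It suffices to show, for $j<n$, that

$$\alpha_{j+1}m=\alpha_{j+1}m_0\quad\text{implies}\quad\alpha_jm=\alpha_jm_0.$$

We construct an auxiliary derivation of length two with middle object $A_{j+1}$.

*First step.* The canonical arrow $\gamma\colon A_j\to A_{j+1}$ is the pushout of $g_j$ along $D_j\to G_j\to A_j$. It is therefore the pushout of $r_j$ along the composite $\kappa\colon K_j\to D_j\to A_j$. Pushing out $l_j$ along $\kappa$ completes this square to a step with rule $\rho_j$. Its context is $A_j$, its result is $A_{j+1}$, and its co-match is $R_j\to G_{j+1}\to A_{j+1}$.

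*Second step.* Let $B\rightarrowtail A_{j+1}$ be the colimit of the part of $\mathcal D$ from $G_1$ to $G_{j+1}$. Apply $(\dagger)$ with $i=0$ to the first $j+1$ steps. It shows that $B$ is a pushout complement of $l_0$ and $\alpha_{j+1}m_0$. Pushing out along $r_0$ gives a step from $A_{j+1}$ with rule $\rho_0$, match $\alpha_{j+1}m_0$ and context $B$.

The co-match of the first step factors through $B$, by the arrow $i_0\colon R_j\to G_{j+1}\to B$. Suppose that $\alpha_{j+1}m=\alpha_{j+1}m_0$. Since $\gamma\alpha_j=\alpha_{j+1}$, both $(i_0,\alpha_jm)$ and $(i_0,\alpha_jm_0)$ are independence pairs for the auxiliary derivation. The system is well-switching, so they are equal. ∎

**Proof of Proposition 3.5.** Assume (1). By Lemma 3.3, the switched derivation has the same process. Its first match lifts $\bar m_k$ to $G_0$. Its first future $T_1'$ contains all co-matches, and serves as $C$ by Lemma 3.1(1).

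Now assume (2), and argue by induction on $k$. There is nothing to prove for $k=0$, so let $k>0$.

We first transport the lift of $\bar m_k$ forwards. Choose $y_0\colon L_k\to G_0$ with $\iota_0y_0=\bar m_k$. Suppose that $i<k$ and that $y_i\colon L_k\to G_i$ satisfies $\iota_iy_i=\bar m_k$. The arrow $\bar m_k$ factors through $T_k\le T_{i+1}$. By Lemma 3.1(1), $y_i=f_iz_i$ for some $z_i\colon L_k\to D_i$. Then $y_{i+1}=g_iz_i$ satisfies $\iota_{i+1}y_{i+1}=\bar m_k$.

At the end, $y_k$ and $m_k$ have the same image in $T$, and hence in $T_k$. Lemma 3.4, applied to the part of $\mathcal D$ starting at $G_k$, yields

$$m_k=y_k=g_{k-1}z_{k-1}.$$

Next, $\bar h_{k-1}=\iota_kh_{k-1}$ factors through both $C$ and $T_k$. By Lemma 3.1(2), it factors through $T_{k+1}$. By Lemma 3.1(1), $h_{k-1}$ then factors through $f_k$.

These two factorisations form an independence pair for steps $k-1$ and $k$, so we can switch them. By Lemma 3.3, condition (2) holds for step $k-1$ of the result, and the induction hypothesis applies. ∎

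**Proof of Theorem 3.6.** Assume (1), and argue by induction on the length $n$. The case $n=0$ is immediate. Replacing $\mathcal D'$ by an abstraction equivalent derivation, we may suppose that $\phi$ is the identity. We identify the two colimits along $\xi$.

Let $k=\sigma^{-1}(0)$. Then $\bar m_k=\iota_0m_0'$. The future $T_1'$ of $\mathcal D'$ contains all the $\bar h_i$, and it pulls back to $l_k$ along $\bar m_k$. By Proposition 3.5, $k$ switches turn $\mathcal D$ into a derivation $\mathcal E$ that begins with this step. They remove exactly the $k$ inversions of $\sigma$ that involve $k$. By Lemma 3.3, the remaining permutation is consistent for $\mathcal E$ and $\mathcal D'$, and it fixes $0$.

By Lemma 3.4, the first match of $\mathcal E$ is $m_0'$. Pushout complements and pushouts are unique. So, up to an abstraction equivalence that is the identity on $G_0$, the derivations $\mathcal E$ and $\mathcal D'$ have the same first step.

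Their injections of $G_1'$ into $T$ agree, because they agree on the jointly epic arrows $g_0'$ and $h_0'$. Their first futures are the same subobject of $T$, by Lemma 3.1(2) applied in both directions with $i=0$. Since this subobject is a mono, the consistency equations for the remaining steps hold inside it. Hence the remaining permutation and the identity of $G_1'$ are consistent for the two tails. The induction hypothesis now gives (2).

Conversely, assume (2), and let $(i_0,i_1)$ and $(j_0,j_1)$ be independence pairs for one derivation. As $f_1$ is mono, $i_0=j_0$. Both pairs are strong, so both have switches. By Lemma 3.3, $(\mathrm{id},\mathrm{id})$ is consistent for these two switches. The identity has no inversions, so they are related by an abstraction equivalence that is the identity on $G_0$. Their first matches $f_0i_1$ and $f_0j_1$ are therefore equal, and $i_1=j_1$.

The last assertion follows from (2) and Lemma 3.3. ∎

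**Proof of Corollary 3.7.** For (1), apply Lemma 3.3 and then Theorem 3.6. For (2), the identity permutation is consistent for the two results, and it has no inversions.

For (3), colimits of finite graphs can be computed in polynomial time. Encode a process as a labelled graph as follows. Its vertices are the items of $G_0$, the items of $T$, one vertex for each step, and the items of a copy of $L_i$ and $R_i$ for each step. Items of $G_0$ and $T$ are labelled by their origin and sort, and each step by its rule. Items of $L_i$ and $R_i$ are labelled by their names in the rule and linked to their step. Further labelled arcs record sources, targets, $\iota_0$, $\bar m_i$ and $\bar h_i$.

Isomorphisms of these graphs are exactly the triples $(\sigma,\phi,\xi)$ of Definition 3.2. ∎

### A.3 Proofs for Section 3.3

**Proof of Lemma 3.9.** Let $(\rho,m)$ be a redex on which $c$ is undefined. Push out $r$ along $ml$, obtaining $g\colon Z\to Z'$ and $h\colon R\to Z'$. Since $g$ is separating, the clauses

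$$c'(\rho,gm)=h,\qquad c'(\rho',gm')=g\,c(\rho',m')\quad\text{for }(\rho',m')\in\operatorname{dom}c$$

define a choice on $Z'$. By the pushout property, each morphism from $(Z,c)$ to an object with a total choice extends uniquely to $(Z',c')$.

Do this for all undefined redexes of $Z$, along a well-ordering, taking colimits at limit stages. Left-hand sides are finitely presentable, so two redexes that become equal in such a colimit are already equal at some stage. Hence the colimit injections are separating, the choices combine into a choice on the colimit, and the extension property persists.

Repeat the whole construction $\omega$ times and take the colimit. Every redex of the result comes from a finite round and is dealt with by the end of the next one. So the resulting choice is total. ∎

**Proof of Theorem 3.10.** Call a derivation *plain* if the redexes $(\rho_i,\bar m_i)$ of its colimit are pairwise distinct. A derivation that repeats no event is plain. So is every derivation with consuming rules. Indeed, if $(\rho_i,\bar m_i)=(\rho_j,\bar m_j)$ with $i<j$, then $\bar m_i$ factors through $T_{i+1}$, and $l_i$ is invertible by Lemma 3.1(1).

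For a plain derivation, $c_{\mathcal D}(\rho_i,\bar m_i)=\bar h_i$ is a choice on $T$. By the recursion $(*)$, every arrow from $G$ to an object with a total choice extends uniquely along $\iota_0$ to a morphism from $(T,c_{\mathcal D})$. Hence the extension $x\colon(T,c_{\mathcal D})\to(U,c)$ of $\eta$ is itself universal. By Lemma 3.9, $x$ is separating. In particular, a plain derivation repeats no event, which proves the last assertion.

Suppose that $\mathcal D\equiv_{\sigma,\mathrm{id}}\mathcal D'$. The isomorphism $\xi$ of Lemma 3.3 preserves choices, so $x'\xi=x$ by uniqueness. Thus the events agree.

Conversely, suppose that step $i$ of $\mathcal D$ and step $\sigma(i)$ of $\mathcal D'$ have the same event, for a bijection $\sigma$. We construct a cocone $y_i\colon G_i\to T'$ with $x'y_i=x_i$, starting from $y_0=\iota_0'$. Given $y_i$, we have

$$x'y_im_i=x_im_i=x'\bar m'_{\sigma(i)}.$$

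As $x'$ is separating, $y_im_i=\bar m'_{\sigma(i)}$. We can therefore define $y_{i+1}$ by $y_{i+1}g_i=y_if_i$ and $y_{i+1}h_i=\bar h'_{\sigma(i)}$. By $(*)$, $x'y_{i+1}=x_{i+1}$.

This gives an arrow $\xi\colon T\to T'$ satisfying the equations of Definition 3.2. Symmetrically, we get an arrow $T'\to T$. They are mutually inverse, because $\iota_0$ and the $\bar h_i$ are jointly epic, and likewise for $\mathcal D'$. Theorem 3.6 now applies. ∎

### A.4 Proofs for Section 4

**Proof of Lemma 4.2.** (1) Wrochna [15] proves that the following problem is PSPACE-complete for some fixed finite digraph $H$. Given two walks in $H$ of equal length, can one be turned into the other by changing one vertex at a time, always keeping a walk?

Let $\Sigma$ be the vertex set of $H$. Use a block of bits $(i,a)$, $a\in\Sigma$, for each position $i$ of the walk, and list the blocks in order. A block *spells* $a$ if $(i,a)$ is its only non-zero bit. Allow $(i,a)$ to flip when

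- the other bits of its block are zero,
- each adjacent block spells a vertex, and
- $a$ forms a walk with these vertices.

This is a puzzle of width $2|\Sigma|$, and a change of one vertex is simulated by two flips.

Conversely, along a sequence of legal flips from an encoded walk, record the last vertex spelled by each block. When a record changes, the adjacent blocks are spelling their records. So the records always form a walk, which changes one vertex at a time.

(2) In the Chinese rings puzzle on bits $u_1,\dots,u_n$, the bit $u_1$ can always flip. For $i>1$, the bit $u_i$ can flip when $u_{i-1}=1$ and $u_1=\dots=u_{i-2}=0$. Its states form a path with $2^n$ vertices, the reflected Gray code.

To obtain width $3$, use the bits $u_1,c_1,\dots,u_n,c_n$, with the conventions $u_0=c_0=c_{-1}=1$ and $c_{n+1}=0$.

- Allow $u_i$ to flip when $u_{i-1}=c_{i-2}=1$ and $c_i=0$.
- Allow $c_i$ to flip when $c_{i-1}=1$ and $u_i=c_{i+1}=0$.

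Start with $c_1=\dots=c_n=0$. Legal flips preserve the property that, for $1\le i\le n$, $c_i=1$ implies $c_{i-1}=1$ and $u_i=0$. Hence every flip of a bit $u_i$ is a move of the original puzzle.

Conversely, such a move is simulated by setting $c_1,\dots,c_{i-2}$, flipping $u_i$, and resetting these bits in reverse order. The two ends of the path give the required states. ∎

**Proof of Lemma 4.3.** To *fire* a gate is to list its tests and then its opening.

(1) List all the writes. For each $k$, fire the gate $(k,x|_{I(k)\cup\{k\}})$. Every test is now enabled, so the remaining gates can be fired.

(2) Suppose that the flip is legal. List all writes except $w_j$, fire $(j,x|_{I(j)})$, list $w_j$, and continue as in (1).

Conversely, let $o_g$ precede $w_j$, where $g=(j,\tau)$. Then $g$ does not test $j$, so $\tau\in F_j$. Let $k\in I(j)$. Every gate of $k$ tests $j$, so no opening of $k$ precedes $w_j$. But $t_{g,k}$ does precede $w_j$, and therefore $x_k=\tau(k)$. Thus $x|_{I(j)}=\tau\in F_j$.

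(3) Consider the first position at which $\pi$ and $\pi'$ differ, and let $e$ be the event of $\pi'$ there. It is enabled by the common prefix. Move $e$ to this position in $\pi$ by adjacent transpositions. Enabling is monotone in $X$, so every intermediate ordering is an $x$-schedule. The common prefix has grown, and we repeat. ∎

**Proof of Proposition 4.4.** Each graph in a derivation from $G$ is canonically $G$ with some edges removed and with its nodes taken modulo an equivalence. A step is determined by the two edges it deletes and by the class to which it sends $z$. As $\rho$ deletes no node, these data define a step exactly when the two edges are distinct and still present, and the first has become a loop.

After a set $X$ of events has been executed, the equivalence $\sim_X$ is generated by two pairs for each $e\in X$:

- the source of its guard together with its target;
- the two ends of its effect.

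A node $d_e$ occurs in only one such pair, so it does not connect any other nodes. Two facts now follow from the table, for $e\notin X$.

(i) The guard of $e$ is a loop modulo $\sim_X$ if and only if $X$ enables $e$.

(ii) The $\sim_X$-class of the target of $e$ is a singleton, unless $e=w_j$ and $X$ contains an opening of $j$. In that case it is $\{0_j,1_j\}$.

By (i), $\mathcal D(x,\pi)$ exists exactly when $\pi$ is an $x$-schedule. Its last graph does not depend on $x$ or $\pi$, since $0_j$ and $1_j$ are eventually merged for every $j$.

*From flips to switches.* Let two $x$-schedules differ by the transposition of adjacent events $e$ and $f$, which follow a prefix $X$. Both events are enabled by $X$, and they have no edge in common. So the match of each factors through the context of the other. The co-matches factor as required, because $R$ has no edges and no node is deleted.

All arrows between graphs and contexts are induced by the identity of $G$, so the four equations of Definition 2.1 hold. Both tracks have as vertex the graph $G/{\sim_X}$ without the edges of $X\cup\{e,f\}$. The two derivations thus differ by a switch. By Lemma 4.3(3), all $\mathcal D(x,\pi)$ with the same $x$ are switch equivalent.

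If flipping $j$ is legal at $x$, choose an $x$-schedule $\pi$ in which $j$ is loose. The nodes $0_j$ and $1_j$ are already merged when $w_j$ is executed, so $\mathcal D(x,\pi)=\mathcal D(x^j,\pi)$. Hence connected states give switch equivalent derivations.

*From switches to flips.* Switch two consecutive steps of $\mathcal D(x,\pi)$ that execute $e$ and then $f$. Let $\pi'$ be the transposed ordering.

- By $m_0'=f_0i_1$ and $g_0i_1=m_1$, the new first step uses the edges of $f$. It sends $z$ to a subset of the class that $f$ used before.
- By $m_0=f_0'i_1'$ and $g_0'i_1'=m_1'$, the new second step uses the edges of $e$. It sends $z$ to a class containing the target of $e$.
- The track is unchanged, so the graph reached after the two steps is identified with the same subquotient of $G$ in the same way. All later steps keep their edges and classes.

By (ii), the new first step sends $z$ to the class of the target of $f$, with one possible exception. If $f=w_j$ and $j$ is loose in $\pi$, it may use the other node of $\{0_j,1_j\}$. Up to an abstraction equivalence that is the identity on $G$, the result is therefore $\mathcal D(x,\pi')$, or else $\mathcal D(x^j,\pi')$ with $j$ loose in $\pi$. In the second case the flip is legal, by Lemma 4.3(2).

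Thus $\ell$ switches lead from $\mathcal D(x,\pi_x)$ to some $\mathcal D(x'',\pi'')$, where $x''$ is within $\ell$ legal flips of $x$. Suppose that this derivation is abstraction equivalent to $\mathcal D(x',\pi_{x'})$. The first component of the equivalence fixes all nodes of $G$. Corresponding steps therefore use edges with the same endpoints in $G$, and send $z$ to the same class.

The endpoints of its guard and effect determine an event, so $\pi''=\pi_{x'}$. No bit is loose in this schedule, so by (ii) the class used by each write is a singleton. Hence $x''=x'$. ∎

**Proof of Theorem 4.1.** For a fixed width, a puzzle with $N$ bits has $\Theta(N)$ events, and $G$ has size $O(N)$. The derivations $\mathcal D(x,\pi_x)$ can be computed in polynomial time. Proposition 4.4 and Lemma 4.2 now give both PSPACE-hardness and the exponential bound.

For membership in PSPACE, a step never enlarges the graph, so all derivations in a switch equivalence class have polynomial size. Guess switches one at a time, keeping only the current derivation, and finally guess an abstraction equivalence. Each guess, with its witnessing arrows, can be checked in polynomial time. The claim follows from Savitch's theorem. ∎
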